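# A short proof of the Leger–Vasseur stability theorem for extremal shocks and contact discontinuities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leger and Vasseur proved that extremal shocks and contact discontinuities are stable in $L^2$, up to a shift, among bounded entropy solutions with strong traces. We give a short, self-contained proof under their hypotheses. The shift is driven by the velocity $\lambda^-(U_L)-K|u-U_L|$. If $d$ is the distance from $U_L$ to the nearer of the two traces, the left half-line loses relative entropy at rate at least $d^3$, and the right half-line gains it at rate at most $Cd$. Hölder's inequality then gives the stability estimate. The argument needs no smallness assumption and improves the growth of the error from $t$ to $t^{2/3}$.

## 1. The theorem

### Setting

We work in the setting of [LV, §2], and use the numbering of its arXiv version. Let $\mathcal V\subset\mathbb R^m$ be open, bounded and convex, with closure $\mathcal U$. The flux $A$, the entropy $\eta$ and the entropy flux $G$ are continuous on $\mathcal U$ and $C^2$ in $\mathcal V$. In $\mathcal V$ they satisfy $D^2\eta>0$ and $\nabla G=\nabla\eta\,DA$. Let $\mathcal U^0\subset\partial\mathcal V$ be the closed set where they are not all $C^1$; in gas dynamics this is the vacuum. The smallest eigenvalue of $DA(u)$ is $\lambda^-(u)$. For $z\in\mathcal V$ put

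$$
\eta(u|z)=\eta(u)-\eta(z)-\nabla\eta(z)\cdot(u-z),\qquad
F(u,z)=G(u)-G(z)-\nabla\eta(z)\cdot(A(u)-A(z)).
$$

A triple $(u_-,u_+,v)\in\mathcal U\times\mathcal U\times\mathbb R$ is an *entropic jump* if

$$
A(u_+)-A(u_-)=v(u_+-u_-),\qquad G(u_+)-G(u_-)\le v\,(\eta(u_+)-\eta(u_-)).
$$

It is *nontrivial* if $u_-\ne u_+$. Fix $U_L\in\mathcal V$ and a neighborhood $B\subset\mathcal V$ of $U_L$. The hypotheses are as follows; (H0) is the standing assumption of [LV, §2.2].

- **(H0)** No nontrivial entropic jump has a state in $\mathcal U^0$.
- **(H1)** For each $w\in B$ there are states $S_w(s)\in\mathcal U$ and speeds $\sigma_w(s)$, $0\le s\le s_w$, with
$$A(S_w)-A(w)=\sigma_w\,(S_w-w),\qquad S_w(0)=w,\qquad \sigma_w(0)=\lambda^-(w).$$
They are $C^1$ in $(w,s)$, and $s_w$ is Lipschitz in $w$. Moreover $\sigma_w'\le0$, and $s\mapsto\eta(w|S_w(s))$ is nondecreasing if $\sigma_w'\not\equiv0$.
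- **(H2)** A nontrivial entropic jump with $u_+\in B$ has $v\ge\lambda^-(u_+)$.
- **(H3)** A nontrivial entropic jump with $u_-\in B$ and $v<\lambda^-(u_-)$ has $u_+=S_{u_-}(s)$ for some $s$.

Fix $U_R=S_{U_L}(s_0)\in\mathcal V\setminus\{U_L\}$ and $\sigma=\sigma_{U_L}(s_0)$. Let $\bar u(y)=U_L$ for $y<0$ and $\bar u(y)=U_R$ for $y>0$.

An *entropy solution* is a measurable map $U:[0,T)\times\mathbb R\to\mathcal U$, $T\le\infty$, satisfying

$$
\partial_tU+\partial_xA(U)=0,\qquad \partial_t\eta(U)+\partial_xG(U)\le0
$$

weakly, with initial values $U_0$ and $\eta(U_0)$. As usual, we take the representative that is weak-$*$ continuous in time.

We assume the *strong trace property* of [LV]: along every Lipschitz curve $h$, for almost every $t$, the function $y\mapsto U(t,h(t)+y)$ has essential limits $u_\pm(t)$ as $y\to0^\pm$. The integral form in [LV, Definition 1] implies this, because its integrands decrease with $n$.

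Throughout, $c$ and $C$ are positive constants that depend only on the system and on $(U_L,U_R)$.

### Statement

Given a curve $h$ with $h(0)=0$, write

$$
L(t)=\int_{-\infty}^{h(t)}\eta(U(t,x)|U_L)\,dx,\qquad
R(t)=\int_{h(t)}^{\infty}\eta(U(t,x)|U_R)\,dx .
$$

The initial values $L_0$ and $R_0$ do not depend on $h$.

**Theorem.** *Assume (H0)–(H3). Let $U$ be an entropy solution with the strong trace property and with $U_0-\bar u\in L^2(\mathbb R)$. There is a Lipschitz curve $h$, with $h(0)=0$ and $|h'|\le C$, such that for every $t\in(0,T)$*

$$
L(t)\le L_0,\qquad R(t)\le R_0+C\,L_0^{1/3}t^{2/3}, \tag{1}
$$

$$
|h(t)-\sigma t|\le C\sqrt t\,\big(L_0+R_0+L_0^{1/3}t^{2/3}\big)^{1/2}. \tag{2}
$$

Since $\varepsilon^{4/3}t^{2/3}\le\varepsilon(1+t)$ for $\varepsilon\le1$, this contains the main theorem of [LV].

**Corollary** ([LV, Theorem 2.1]). *If $0<\varepsilon\le1$, $L_0\le\varepsilon^4$ and $R_0\le\varepsilon$, then*

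$$
L(t)\le\varepsilon^4,\qquad R(t)\le C\varepsilon(1+t),\qquad |h(t)-\sigma t|\le C\sqrt{\varepsilon t(1+t)} .
$$

*The same holds with squared $L^2$ distances in place of $L$ and $R$, in both hypothesis and conclusion, with $C\varepsilon^4$ in the first conclusion.*

The second sentence follows from (1), (2) and the equivalence (4) below. The case of $n$-shocks and $n$-contact discontinuities follows by the reflection $x\mapsto-x$.

The relative entropy form of the Corollary is exactly what is proved in [LV, §5]. The statement printed there uses Euclidean norms and omits the constant in $C\varepsilon^4$. Section 5.2 shows that this constant is necessary.

## 2. Earlier proofs, and what is new

The relative entropy method is due to Dafermos [Da] and DiPerna [Di]. Leger [Le] combined it with a shift for scalar shocks, and [LV] treated systems.

Vasseur [V] and Kang and Vasseur [KV] later proved that $L+aR$ is nonincreasing for a suitable weight $a$. This property is called $a$-contraction. Krupa [K1] simplified the proof by driving the shift with the characteristic speed minus a large multiple of an indicator function. See [GKV, C] for further developments. The theorems of [V, KV, K1] on extremal shocks give bounds uniform in time, but they assume strict inequalities in (H1). They therefore do not contain the theorem of [LV], which allows contact discontinuities and degenerate shock curves. Krupa [K2] has recently shown that uniqueness results of this kind can fail without the trace property.

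The new ingredient here is the velocity

$$
V(u)=\lambda-K|u-U_L|,\qquad \lambda=\lambda^-(U_L), \tag{3}
$$

together with Lemma 3 below. The function $V$ is Lipschitz on all of $\mathcal U$, vacuum included. It decreases with the distance to $U_L$, so at any jump the state nearer to $U_L$ is also the one with the larger velocity. That single state controls both sides of the jump. The effect on the proof is as follows.

| Step | In [LV] | Here |
|---|---|---|
| Velocity | Three branches, built from $F/\eta$ and $\lambda^-(u)$, and dependent on $\varepsilon$ | Formula (3) |
| Shift | Semicontinuity analysis, with special treatment of the vacuum (Lemma 5, Proposition 1) | One paragraph, since $V$ is continuous |
| Left estimate | Case analysis using (H2) (Lemma 7) | One line, with no cases |
| Passage from left to right | An exceptional set of times, a bound on its measure, and separate estimates on and off it | Hölder's inequality |

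Unlike the $a$-contraction proofs, ours has no weight to choose and no analysis of the sets $\{\eta(u|U_L)\le a\,\eta(u|U_R)\}$. It also needs no quantitative dissipation estimate along shock curves. To my knowledge, the bounds (1) and (2) are new in this generality.

The other ingredients are classical, and we prove them in full. Lemma 2 is the computation of Lax [La] and DiPerna [Di], also used in [LV]. The shift is a Filippov solution [F], obtained by averaging as in [LV]. As in [LV], its position is recovered from the conservation law.

## 3. Three pointwise lemmas

For $z\in\{U_L,U_R\}$ and all $u\in\mathcal U$,

$$
c|u-z|^2\le\eta(u|z)\le C|u-z|^2,\qquad |F(u,z)|\le C|u-z|^2,\qquad |A(u)-A(z)|\le C|u-z|. \tag{4}
$$

Near $z$ this is Taylor's formula. Away from $z$ it holds because all the functions are bounded and the convex function $\eta(\cdot|z)$ increases along rays from $z$.

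The fluxes of relative entropy through a curve of speed $v$ are

$$
Q_L(u,v)=F(u,U_L)-v\,\eta(u|U_L),\qquad Q_R(u,v)=F(u,U_R)-v\,\eta(u|U_R).
$$

Both are nonincreasing in $v$. If $A(u_+)-A(u_-)=v(u_+-u_-)$, then for $Q=Q_L$ or $Q_R$,

$$
Q(u_+,v)-Q(u_-,v)=G(u_+)-G(u_-)-v\,(\eta(u_+)-\eta(u_-)). \tag{5}
$$

Fix a closed ball $B_r\subset B$ of radius $r$ centered at $U_L$. Replacing $s$ by $s\,s_w$, we parametrize all the curves in (H1) by $[0,1]$. Then $S_w(s)$ and $\sigma_w(s)$ are $C^1$ in $s$ and Lipschitz on $B_r\times[0,1]$. In particular, $\lambda^-(w)=\sigma_w(0)$ is Lipschitz on $B_r$.

**Lemma 1.** *If $K$ is large enough, then $V\le\lambda^-$ on $B_r$, and $Q_L(u,V(u))\ge|u-U_L|^3$ for all $u\in\mathcal U$.*

*Proof.* The first claim holds because $\lambda^-$ is Lipschitz on $B_r$. Differentiating $\nabla G=\nabla\eta\,DA$ shows that $D^2\eta\,DA$ is symmetric. So $DA$ is self-adjoint for the inner product $D^2\eta$, and $D^2\eta\,(DA-\lambda^-I)\ge0$.

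Put $\xi=u-U_L$ and $u_\theta=U_L+\theta\xi$. We have $\nabla_uQ_L(u,\lambda)=(\nabla\eta(u)-\nabla\eta(U_L))(DA(u)-\lambda I)$. Hence, for $u\in B_r$,

$$
Q_L(u,\lambda)=\int_0^1\!\!\int_0^\theta \xi\cdot D^2\eta(u_\tau)\,\big(DA(u_\theta)-\lambda I\big)\,\xi\;d\tau\,d\theta\ \ge\ -C|\xi|^3,
$$

because $DA(u_\theta)-\lambda I=DA(u_\tau)-\lambda^-(u_\tau)I+O(|\xi|)$. The same lower bound holds outside $B_r$ by boundedness. By (4),

$$
Q_L(u,V(u))=Q_L(u,\lambda)+K|\xi|\,\eta(u|U_L)\ge(cK-C)|\xi|^3,
$$

with $c$ and $C$ independent of $K$. ∎

Fix such a $K$.

**Lemma 2.** *The function $\Phi(w,s)=Q_R(S_w(s),\sigma_w(s))$ satisfies $\Phi(w,s)\le C|w-U_L|$ on $B_r\times[0,1]$. In particular, $Q_R(U_L,\lambda)=\Phi(U_L,0)\le0$.*

*Proof.* Let $P=G(S_w)-G(w)-\sigma_w\,(\eta(S_w)-\eta(w))$, a function of $s$ with $P(0)=0$. Differentiating the identity in (H1) gives $(DA(S_w)-\sigma_wI)S_w'=\sigma_w'\,(S_w-w)$. So, as long as $S_w\notin\mathcal U^0$,

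$$
P'=\sigma_w'\,\big[\nabla\eta(S_w)\cdot(S_w-w)-\eta(S_w)+\eta(w)\big]=\sigma_w'\,\eta(w|S_w)\le0 .
$$

At a first point of the curve in $\mathcal U^0$ we would thus have $P\le0$, contradicting (H0). So the states $S_w(s)$ form a compact subset of $\mathcal U\setminus\mathcal U^0$, and $\Phi$ is Lipschitz. It therefore suffices to show that $\Phi(U_L,\cdot)\le0$.

By (5), $\Phi=Q_R(w,\sigma_w)+P$. Hence

$$
\partial_s\Phi(w,s)=\sigma_w'(s)\,\big[\eta(w|S_w(s))-\eta(w|U_R)\big]. \tag{6}
$$

For $w=U_L$, (H1) makes this nonnegative for $s\le s_0$ and nonpositive for $s\ge s_0$. Thus $\Phi(U_L,s)\le\Phi(U_L,s_0)=Q_R(U_R,\sigma)=0$. ∎

**Lemma 3.** *Let $(u_-,u_+,v)$ be an entropic jump, possibly trivial, with $v$ in the closed interval between $V(u_-)$ and $V(u_+)$. Put $d=\min_\pm|u_\pm-U_L|$. Then*

$$
Q_L(u_-,v)\ge d^3,\qquad Q_R(u_+,v)\le Cd .
$$

*Proof.* Choose $w\in\{u_-,u_+\}$ with $|w-U_L|=d$. Then $v\le V(w)$. By (5), $Q(u_+,v)\le Q(w,v)\le Q(u_-,v)$ for $Q=Q_L$ and $Q=Q_R$. Lemma 1 now gives

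$$
Q_L(u_-,v)\ge Q_L(w,v)\ge Q_L(w,V(w))\ge d^3 .
$$

If $d>r$, the second inequality holds by boundedness. Suppose then that $w\in B_r$.

If $v=V(w)$, then $Q_R(u_+,v)\le Q_R(w,V(w))\le Q_R(U_L,\lambda)+Cd\le Cd$ by Lemma 2.

If $v<V(w)$, then the jump is nontrivial and $v<\lambda^-(w)$. By (H2) we have $w\ne u_+$, so $w=u_-$. By (H3), $u_+=S_w(s)$ for some $s$. The states of a nontrivial jump determine its speed, so $v=\sigma_w(s)$. Hence $Q_R(u_+,v)=\Phi(w,s)\le Cd$ by Lemma 2. ∎

## 4. Proof of the Theorem

**Step 1. The shift.** The function $f_n(t,x)=n\int_x^{x+1/n}V(U(t,y))\,dy$ is measurable in $t$, Lipschitz in $x$ uniformly in $t$, and bounded by $\max_{\mathcal U}|V|$. Solve $h_n'=f_n(t,h_n)$ with $h_n(0)=0$. By Arzelà–Ascoli, a subsequence converges locally uniformly to a Lipschitz curve $h$ with $|h'|\le\max_{\mathcal U}|V|$. Let $u_\pm(t)$ be the traces of $U$ along $h$, and let $I(t)$ be the closed interval between $V(u_-(t))$ and $V(u_+(t))$. The number $h_n'(t)$ is an average of $V(U(t,\cdot))$ over an interval whose endpoints tend to $h(t)$. Since $V$ is continuous, $\operatorname{dist}(h_n'(t),I(t))\to0$ for almost every $t$. By dominated convergence,

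$$
\int_{t_1}^{t_2}\min I\,dt\le h(t_2)-h(t_1)\le\int_{t_1}^{t_2}\max I\,dt\qquad\text{for all }t_1<t_2 .
$$

So $h'(t)\in I(t)$ almost everywhere.

**Step 2. Balance laws along the shift.** Put $u(t,y)=U(t,h(t)+y)$. Let $(p,q)$ be one of the pairs $\pm(u_i,A_i)$, $(\eta,G)$ or $(\eta(\cdot|z),F(\cdot,z))$. In each case $p$ is convex and $\partial_tp(U)+\partial_xq(U)\le0$. For every $t\in(0,T)$ and every compactly supported Lipschitz function $\varphi\ge0$ on $[0,t]\times\mathbb R$,

$$
\Big[\int\varphi\,p(u)\,dy\Big]_{\tau=0}^{\tau=t}\le\int_0^t\!\!\int\Big(\varphi_\tau\,p(u)+\varphi_y\,\big(q(u)-h'p(u)\big)\Big)\,dy\,d\tau . \tag{7}
$$

To see this, use the Lipschitz test function $\varphi(\tau,x-h(\tau))\min\{1,k(t-\tau)\}_+$ in the weak formulation and let $k\to\infty$. The term at time $t$ is handled by weak continuity in time and weak lower semicontinuity of convex integrals.

First take $\varphi=\psi(\tau)(1-n|y|)_+$ with $0\le\psi\in C_c^\infty(0,t)$, and let $n\to\infty$. This gives

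$$
q(u_+)-h'p(u_+)\le q(u_-)-h'p(u_-)\quad\text{almost everywhere.}
$$

Thus $(u_-,u_+,h')$ is an entropic jump at almost every time.

Next take $(p,q)=(\eta(\cdot|U_L),F(\cdot,U_L))$ and $\varphi=\min\{1,\,-ny,\,k+y-N\tau\}_+$, with $k>Nt+2$. By (4) we can fix $N$ so that $|q-h'p|\le Np$. Then the outer ramp of $\varphi$ contributes a nonpositive term to the right side of (7). Let $n\to\infty$ and then $k\to\infty$. Do the same for $U_R$, with $y$ replaced by $-y$ in $\varphi$. The results are

$$
L(t)\le L_0-\int_0^tQ_L(u_-,h')\,d\tau,\qquad R(t)\le R_0+\int_0^tQ_R(u_+,h')\,d\tau . \tag{8}
$$

**Step 3. Proof of (1).** By Steps 1 and 2, Lemma 3 applies at almost every time. With $d(\tau)=\min_\pm|u_\pm(\tau)-U_L|$, (8) gives

$$
L(t)+\int_0^td(\tau)^3\,d\tau\le L_0,\qquad R(t)\le R_0+C\int_0^td(\tau)\,d\tau .
$$

By Hölder's inequality, $\int_0^td(\tau)\,d\tau\le L_0^{1/3}t^{2/3}$. This proves (1).

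**Step 4. Proof of (2).** Fix $t$ and let $D=\sup_{0\le\tau\le t}\|u(\tau)-\bar u\|_{L^2}$. Apply (7) to the pairs $\pm(u_i,A_i)$ with $\varphi(y)=(1-|y|/t)_+$:

$$
\int\varphi\,(u(t)-u(0))\,dy=\int_0^t\!\!\int\varphi'\,\big(A(u)-h'u\big)\,dy\,d\tau .
$$

The left side has norm at most $2\|\varphi\|_{L^2}D\le C\sqrt t\,D$. If $u$ is replaced by $\bar u$, the right side becomes

$$
t\,(A(U_L)-A(U_R))-h(t)(U_L-U_R)=(h(t)-\sigma t)(U_R-U_L).
$$

By (4), this replacement costs at most $Ct\|\varphi'\|_{L^2}D\le C\sqrt t\,D$. Hence

$$
|h(t)-\sigma t|\le C\sqrt t\,D . \tag{9}
$$

Finally, (1) and (4) give $D^2\le C(L_0+R_0+L_0^{1/3}t^{2/3})$. This proves (2) and completes the proof. ∎

## 5. Two complements

Neither is used in the proof above.

### 5.1. The same shift gives the $a$-contraction estimate

For nondegenerate shocks, the velocity (3) also yields the time-uniform estimate of [V, KV] on our bounded state space. (In [V] the weight is moreover independent of the $L^\infty$ bound.) Write $e(s)=\eta(U_L|S_{U_L}(s))$.

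**Proposition.** *Assume in addition that $\sigma_{U_L}'(s_0)<0$ and $e'(s_0)>0$. Then there is $a>0$, independent of $U$, such that the curve $h$ of Step 1 satisfies*

$$
L(t)+aR(t)\le L_0+aR_0,\qquad |h(t)-\sigma t|\le C\sqrt t\,\|U_0-\bar u\|_{L^2}.
$$

*Proof.* By (4), (8) and (9), it suffices to show that $Q_R(u_+,v)\le CQ_L(u_-,v)$ in Lemma 3. That lemma already gives this if $d$ is bounded below, or if $Q_R(u_+,v)\le0$. So assume that $d$ is small and $Q_R(u_+,v)>0$.

By (6), now $\Phi(U_L,s)<0$ for $s\ne s_0$. In particular $Q_R(U_L,\lambda)<0$, which excludes the case $v=V(w)$ for small $d$. So the jump is $(w,S_w(s),\sigma_w(s))$, with $\Phi(w,s)>0$.

Choose a compact interval $J$, a neighborhood of $s_0$ in $[0,1]$, on which $S_{U_L}\in\mathcal V$, $e'\ge c$ and $\sigma_{U_L}\le\lambda-2c$. For small $d$ we have $\Phi(w,\cdot)<0$ outside $J$. Hence $s\in J$ and $v\le V(w)-c$. By Lemma 1 and (4),

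$$
Q_L(u_-,v)\ge c\,\eta(w|U_L)\ge d^2/C .
$$

On $J$, the bracket in (6) equals $e(\cdot)-e(s_0)+O(d)$. Since $\sigma_w'\le0$, the function $\Phi(w,\cdot)$ attains its maximum over $J$ at some $s_*$ with $|s_*-s_0|\le Cd$. By (4),

$$
Q_R(u_+,v)\le\Phi(w,s_*)\le C|S_w(s_*)-U_R|^2\le Cd^2 .
$$

The last two displays give the claim. ∎

### 5.2. The constant in the Euclidean form is necessary

On a large disc in $\mathbb R^2$, take

$$
A(u)=(-u_2,u_2),\qquad \eta=(u_1+u_2)^2+u_2^2,\qquad G=u_2^2 .
$$

The eigenvalues are $0$ and $1$, and (H0)–(H3) hold with $S_w(s)=w+(s,0)$ and $\sigma_w=0$. Let $U_L=(0,0)$, $U_R=(1,0)$ and $g=\varepsilon^2\mathbf 1_{(-k-1,-k)}$. Then

$$
U(t,x)=\bar u(x)+\big(g(x)-g(x-t),\ g(x-t)\big)
$$

is a piecewise constant entropy solution. Its squared $L^2$ distance from $\bar u$ is $\varepsilon^4$ at $t=0$ and $3\varepsilon^4$ at $t=1$. At both times the perturbation lies in $\{x\le1-k\}$. For large $k$, it is therefore to the left of any shift with $|h(1)|\le C\sqrt{2\varepsilon}$. So the left estimate holds with constant $1$ for the relative entropy, but not in general for the Euclidean norm.
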